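\documentclass[aps,twocolumn,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\MS}{M_{\rm SUSY}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\sY}{\mathsf Y}

\begin{document}
\pagestyle{plain}
\title{\bf Calculable Sterile Neutrino Masses from Gauged R-parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If gauged $B-L$ is broken by a right-handed sneutrino alone, one right-handed neutrino becomes heavy, and the other two have been argued to stay below an eV. We determine their masses beyond tree level. In the $U(1)'$ model we show that their Majorana masses are quartic in the neutrino couplings to all orders, and we bound the physical masses optimally in terms of the active ones. In the left-right model, where they were thought to arise at three loops, we find a finite one-loop mass and compute it for arbitrary soft terms. It can exceed the earlier estimate by four orders of magnitude and reach the keV range. For minimal soft terms, and barring one tuned cancellation, it is absent if and only if the sneutrino VEV has a definite lepton flavor. We also find that new physics at a scale $M$ contributes at order $1/M^2$ instead of $1/M^4$, so that eV masses point to $M\sim10^8$--$10^{10}$\,GeV instead of $10^5$\,GeV.
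\end{abstract}
\maketitle

\section{Introduction}

The minimal supersymmetric standard model (MSSM) does not say whether R-parity is conserved. Once $B-L$ is gauged, the question is settled by the vacuum. The most economical possibility is that a right-handed (RH) sneutrino breaks $B-L$, with no further Higgs field \cite{Hayashi,Mohapatra}. This works both in a $U(1)'$ model \cite{BFS1} and in a left-right (LR) model \cite{FS,Okada}. R-parity is then broken spontaneously, and the new gauge bosons lie at the scale $\MS$ of the soft terms.

A single sneutrino VEV makes only one RH neutrino heavy \cite{Mohapatra}. Ghosh, Senjanovi\'c and Zhang (GSZ) \cite{GSZ} and Barger, Fileviez P\'erez and Spinner \cite{BFS2} concluded that two light sterile neutrinos must exist. Ref.~\cite{BFS2} found at tree level that they are not heavier than the active ones, and later studies have adopted this picture \cite{FS2,Ovrut}.

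Much less is known about the corrections. GSZ argued that loops are negligible in the $U(1)'$ model, whereas Yan {\it et al.} \cite{Yan} reported keV masses at one loop. For the LR model, and for operators suppressed by a scale $M$, GSZ estimated respectively
\begin{equation}\label{old}
m\sim\frac{g\,y_\tau^4}{(16\pi^2)^3}\,m_{1/2}\ ,\qquad
m\sim\frac{\mu\,v_R^2v_u^2}{M^4}\ ,
\end{equation}
where $v_R$ and $v_u$ are the sneutrino and Higgs VEVs and $m_{1/2}$ is a gaugino mass. They inferred that both states remain below an eV in the LR model at low $\tan\beta$, and that $M$ may be as low as $10^5$\,GeV.

Here we replace these estimates by calculations. In the renormalizable $U(1)'$ model the tree-level picture survives to all orders, and takes the form of the optimal inequalities (\ref{bounds}). Both estimates in Eq.~(\ref{old}), however, miss the leading term. The leading terms are given in Eqs.~(\ref{dim6}) and (\ref{master}). The latter, with its closed form (\ref{closed}), is our main result.

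The reason behind all of this is simple. The two states are light because their family numbers survive the breaking of $B-L$. In the $U(1)'$ model only the tiny neutrino couplings violate these numbers. In the LR model each RH neutrino shares a doublet with a charged lepton, so the charged lepton Yukawa couplings violate them too, unless the VEV points along one flavor. Supersymmetry gives no extra protection, since it is broken as strongly as $B-L$. Any interaction that violates the family numbers can therefore act at the lowest order available to it.

\section{The $U(1)'$ model}

The model contains the MSSM fields, three singlets $N^c_\beta$ and the $B-L$ vector multiplet. The relevant superpotential is
\begin{equation}
W=Y_{\alpha\beta}L_\alpha H_uN^c_\beta+Y_eLH_de^c+\mu H_dH_u\ .
\end{equation}
The soft terms are arbitrary, and $T_{\alpha\beta}$ is the trilinear term that accompanies $Y_{\alpha\beta}$. We diagonalize the soft mass matrix of $\widetilde N^c$ and take its lowest eigenvalue $m_1^2$ to be negative. The D-term is flavor blind, so for $Y=T=0$ only $\widetilde N_1^c$ has a VEV, $v_R$, which we choose real. We assume that the other sleptons have positive squared masses of order $\MS^2$ in this vacuum. Throughout, the indices $a,b=2,3$ label the sterile states.

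We choose the abelian gauge fields so that only one of them couples to $N^c$, with strength $g$. Its gaugino and $N_1^c$ have the mass matrix
\begin{equation}\label{MF}
M_F=\begin{pmatrix}0&M_{Z'}\\ M_{Z'}&m_{1/2}\end{pmatrix},\qquad M_{Z'}^2=2g^2v_R^2\ .
\end{equation}

\subsection{Neutrino Masses to All Orders}

Let $y_h$ be the largest of $|Y_{\alpha1}|$ and $|T_{\alpha1}|/\MS$, and define $y_s$ in the same way from the two sterile columns. In the basis $(\nu_\alpha,N_a^c)$ the light mass matrix is
\begin{equation}
M_{\rm light}=\begin{pmatrix}m_L&m_D\\ m_D^T&m_R\end{pmatrix}.
\end{equation}
At every order of perturbation theory $m_L=O(y_h^2)$, $m_D=O(y_s)$ and
\begin{equation}\label{rule}
m_R=O(y_h^2\,y_s^2)\,\MS\ .
\end{equation}
At tree level this is the quartic suppression found in Ref.~\cite{BFS2}.

To prove it, first set $Y=T=0$. The theory then has three phase symmetries, which act on $N_2^c$, on $N_3^c$, and oppositely on $L$ and $e^c$. The VEVs of $\widetilde N_1^c$, $H_u$ and $H_d$ break none of them. The five light neutrinos are precisely the neutral fermions that carry these charges.

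Now restore $Y$ and $T$ and integrate out the massive fields. Every diagram is a monomial in $Y$, $T$ and their conjugates. This includes the tadpoles that describe the small induced sneutrino VEVs. Let $n_\beta$ be the number of couplings from column $\beta$, minus the number of their conjugates. For a term $N_a^cN_b^c$, the three symmetries require
\begin{equation}
n_2+n_3=2\ ,\qquad n_1+n_2+n_3=0\ .
\end{equation}
Hence $n_1=-2$, which gives Eq.~(\ref{rule}). In the same way $\nu\nu$ needs $n_1=2$ and $\nu N_a^c$ needs $n_a=1$. The kinetic terms obey the same selection rules, so normalizing them does not affect the conclusion.

Neutrino masses call for $y_h\lesssim10^{-5}$ and $y_s\lesssim10^{-11}$ \cite{GSZ,BFS2}. For $\MS=10$\,TeV, Eq.~(\ref{rule}) is then of order $10^{-19}$\,eV at most. Even $y_s=y_h=10^{-5}$ would give only $10^{-7}$\,eV.

This rules out the keV masses of Ref.~\cite{Yan}, which are stated there to be independent of the Yukawa couplings. Indeed, the sterile self-energy in their Eq.~(29) is proportional to $\sum_{i=1}^3(U_N)_{i\alpha}(U_N)^*_{i\delta}$. Here $U_N$ is the $4\times4$ mixing matrix of the RH neutrinos and the gaugino, $\alpha$ is a light state and $\delta$ a heavy one. The light states have $(U_N)_{4\alpha}=0$, so the sum vanishes by unitarity.

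\bigskip
We may thus set $m_R=0$, and this restricts the spectrum for any $m_L$ and $m_D$. Write $M_{\rm light}=U\,{\rm diag}(m_i)\,U^T$ with $U$ unitary. Split the two sterile rows of $U$ into a $2\times3$ block $R$, belonging to the masses $m_1\le m_2\le m_3$, and an invertible $2\times2$ block $V$, belonging to $m_4\le m_5$. The singular values of $V$ are the cosines of the active-sterile mixing angles $\vartheta_1\ge\vartheta_2$. Then
\begin{equation}\label{bounds}
\begin{aligned}
m_5&\le m_3\tan^2\vartheta_1\ ,\\
m_4m_5&\le m_2m_3\tan^2\vartheta_1\tan^2\vartheta_2\ .
\end{aligned}
\end{equation}
No expansion in the mixing is involved. With $\Theta=V^{-1}R$, the condition $m_R=0$ reads
\begin{equation}
{\rm diag}(m_4,m_5)=-\Theta\,{\rm diag}(m_1,m_2,m_3)\,\Theta^T .
\end{equation}
This is the exact seesaw relation \cite{Xing} with active and sterile states exchanged. Unitarity gives $\Theta\Theta^\dagger=(V^\dagger V)^{-1}-1$, so $\Theta$ has singular values $\tan\vartheta_{1,2}$. The largest singular value of a matrix is submultiplicative, and so is the product of the two largest. This proves Eq.~(\ref{bounds}). Both bounds are attained when states $(3,5)$ and $(2,4)$ form separate $2\times2$ blocks. For instance, $m_3=0.05$\,eV and $\sin^2\vartheta_1\le0.1$ put both sterile states below $6$\,meV.

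There is also a bound that needs no labeling. Let $u_i$ be the sterile part of the $i$th column of $U$, and $s_i=|u_i|^2$ its sterile fraction. Contract $\sum_jm_ju_ju_j^T=0$ on both sides with $u_i^*/|u_i|$, and use $\sum_ju_ju_j^\dagger=1$. The triangle inequality gives
\begin{equation}
m_is_i\le(1-s_i)\max_{j\ne i}m_j\ .
\end{equation}
The heaviest of the five states is therefore at least half active. The $3+1$ and $3+2$ spectra used for the short-baseline anomalies have a mostly sterile heaviest state, and cannot arise in the renormalizable model.

\subsection{Higher Dimensional Operators}

At order $1/M^2$ and for $Y=T=0$, only one operator can generate $m_R$. The renormalizable theory and its vacuum now conserve the $B-L$ charge of the MSSM fields by itself. The inserted operators must therefore have the net content $N_a^cN_b^cN_1^{c\dagger}N_1^{c\dagger}$. A gauge invariant operator of dimension five contains at most one $N^c$ or $N^{c\dagger}$, so two of them are not enough. This leaves
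\begin{equation}\label{op}
K\supset\frac{c_{ab}+\bar\theta^2d_{ab}+\dots}{2M^2}\,
N_1^{c\dagger}N_1^{c\dagger}N_a^cN_b^c+{\rm h.c.}\ ,
\end{equation}
with the vector superfield understood.

GSZ considered $c_{ab}$ at tree level. There it multiplies the tiny F-term of $N_1^c$, which led them to the next operator and to Eq.~(\ref{old}). Once supersymmetry breaking is included, we find
\begin{equation}\label{dim6}
(m_R)_{ab}=\frac{v_R^2}{M^2}\left[d_{ab}
-c_{ab}\,\frac{g^2m_{1/2}^*}{2\pi^2}\ln\frac{M}{\MS}\right]
\end{equation}
in the leading logarithm, with $c$ and $d$ defined at the scale $M$. If the gaugino mass is generated below $M$, the messenger scale replaces $M$ inside the logarithm. Terms like the first are familiar \cite{DvaliNir,AH}. The second is present even if the physics at $M$ is exactly supersymmetric.

To derive it, let $\phi$ and $\psi$ be the components of $N^c$. We sort the vertices proportional to $c_{ab}$ by their number of sterile fermions. Those with none enter at one loop as a mass insertion $\phi_a\phi_b$, and give a finite result. Those with one are corrections to the kinetic term of $\psi_1$ and to its gaugino coupling. In the background $\phi_1=v_R$, both are removed by the shift $\psi_1\to\psi_1-2c_{ab}v_R\phi_a\psi_b/M^2$. The logarithm thus comes from the remaining vertex,
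\begin{equation}
\mathcal L\supset\frac{c_{ab}}{2M^2}(\psi_a\psi_b)(\bar\psi_1\bar\psi_1)\ ,
\end{equation}
which gives $\delta m_R=-c\,\langle\bar\psi_1\bar\psi_1\rangle/M^2$. With $t$ the squared Euclidean momentum,
\begin{equation}
\langle\bar\psi_1\bar\psi_1\rangle=-\frac1{8\pi^2}\int^{M^2}\!\!t\,dt\,
\big[M_F(t+M_F^\dagger M_F)^{-1}\big]_{11}\ .
\end{equation}
By Eq.~(\ref{MF}) the bracket tends to $-M_{Z'}^2m_{1/2}^*/t^2$, and Eq.~(\ref{dim6}) follows.

The coefficient can be checked in superspace, as is done for proton decay operators \cite{Hisano}. The gauge part of the one-loop K\"ahler potential is $M_V^2[\ln(M_V^2/M^2)-1]/16\pi^2$ \cite{Brignole}. Here $M_V^2=2g^2(N^{c\dagger}N^c+4O)$, where $O$ is the operator (\ref{op}). The kinetic term is multiplied by $1-x$ and $O$ by $1-4x$, with $x=g^2\ln(M/\MS)/4\pi^2$. The normalized coefficient is then $c(1-2x)$. The continuation $g^2\to g^2(1+\theta^2m_{1/2}+\bar\theta^2m_{1/2}^*+\dots)$ \cite{AGLR} reproduces Eq.~(\ref{dim6}).

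Take $d=0$, $|c|=1$ and $g=0.3$. For $v_R=20$\,TeV and $m_{1/2}=\MS=10$\,TeV, a mass of $1$\,eV corresponds to
\begin{equation}
M\simeq2\times10^{10}\,{\rm GeV}\ .
\end{equation}
Even with all three scales at $1$\,TeV one finds $M\simeq2\times10^8$\,GeV. New physics at $10^5$\,GeV is compatible with sub-eV sterile neutrinos only if the coefficient of Eq.~(\ref{op}) is strongly suppressed or the two terms in Eq.~(\ref{dim6}) cancel.

\section{The left-right model}

The gauge group is now $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with doublets $L^c=(N^c,e^c)$ and bidoublets $\Phi_i=(H_{ui},H_{di})$. The superpotential is
\begin{equation}
W=Y^{(i)}_{\alpha\beta}L_\alpha\Phi_iL^c_\beta+\mu_{ji}H_{dj}H_{ui}\ ,
\end{equation}
with $\mu_{ji}$ symmetric. In the version of GSZ there are two bidoublets. The matrix $Y\equiv Y^{(1)}$ has singular values $y_e,y_\mu,y_\tau$ and gives mass to the charged leptons. The Dirac neutrino masses are small because $Y^{(2)}$ is tiny and $H_{u1}$ has no VEV.

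We again diagonalize the soft masses $m_\beta^2$ of $\widetilde L^c$. The $SU(2)_R$ D-term splits each doublet in squared mass by $M_{W_R}^2=g_R^2v_R^2/2$, with $\tilde e^c$ below $\widetilde N^c$ and $H_u$ below $H_d$. Thus $\tilde e_a^c$ has the squared mass $m_a^2-m_1^2-M_{W_R}^2$, and a stable vacuum needs strongly non-universal soft masses. Their lowest eigenvector fixes the direction of the VEV, which has no reason to be an eigenvector of $Y^\dagger Y$.

The proof of Eq.~(\ref{rule}) still applies, with the phases acting on $L_2^c$, $L_3^c$ and $L$. But now $y_h$ and $y_s$ can both be of order $y_\tau$. This accounts for the factor $y_\tau^4$ in Eq.~(\ref{old}). It does not fix the number of loops.

\subsection{Neutrino Masses at One Loop}

We work with $SU(2)_L$ unbroken. Electroweak corrections are suppressed by $M_W^2/\MS^2$, and by Eq.~(\ref{rule}) they cannot lower the power of the Yukawa couplings.

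Collect the $SU(2)_L$ doublets into $D=(L_\alpha,H_{dj})$ and $H=(H_{ui})$. Around the vacuum,
\begin{equation}
\begin{aligned}
W&\supset D^T(\cM+\sY_aN_a^c)H\ ,\\
V_{\rm soft}&\supset D^T\cB H+{\rm h.c.}\ ,
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{gathered}
\cM=\begin{pmatrix}v_RY^{(i)}_{\alpha1}\\ \mu_{ji}\end{pmatrix},\qquad
\sY_a=\begin{pmatrix}Y^{(i)}_{\alpha a}\\ 0\end{pmatrix},\\
\cB=\begin{pmatrix}v_RT^{(i)}_{\alpha1}\\ (B\mu)_{ji}\end{pmatrix}.
\end{gathered}
\end{equation}
In the basis $(D^*,H)$ the scalar mass matrix is
\begin{equation}
\cM_0^2=\begin{pmatrix}\cM\cM^\dagger+\widetilde m_D^2&\cB\\
\cB^\dagger&\cM^\dagger\cM+\widetilde m_H^2\end{pmatrix},
\end{equation}
where $\widetilde m^2_{D,H}$ contain the soft masses and D-terms. Define
\begin{equation}
\begin{aligned}
S(t)&=(t+\cM^\dagger\cM)^{-1}\cM^\dagger\ ,\\
G(t)&=-\big[(t+\cM_0^2)^{-1}\big]_{HD}\ ,
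\end{aligned}
\end{equation}
the subscript denoting the lower left block. For any number of bidoublets and any soft terms, the complete one-loop mass is
\begin{equation}\label{master}
(m_R)_{ab}=\int_0^\infty\!\frac{t\,dt}{8\pi^2}\,
{\rm Tr}\big[\sY_aS\,\sY_bG+\sY_bS\,\sY_aG\big]\ .
\end{equation}

The derivation has two steps. First, the gauge and gaugino vertices of $N_a^c$ involve only $SU(2)_L$ singlets. The tree-level propagators of these fields contain no Yukawa coupling and conserve the $L^c_a$ numbers, so their loops do not contribute. Tadpoles rotate the VEV and mix $N_a^c$ with the heavy gauginos, but this enters $m_R$ only in second order. The doublet loop is all that remains.

Second, the doublet fermions appear in $-\mathcal L$ through
\begin{equation}
\psi_D^T\cM\psi_H+N_a^c\big(\psi_D^T\sY_aH+D^T\sY_a\psi_H\big)+{\rm h.c.}
\end{equation}
Integrating them out at squared momentum $t$ leaves $-N_a^cN_b^c\,D^T\sY_aS\,\sY_bH$. We close the scalar line with $\langle HD^T\rangle=-G$, sum over the two $SU(2)_L$ components and integrate with the measure $t\,dt/16\pi^2$. Equating the result to $\frac12(m_R)_{ab}N_a^cN_b^c$ gives Eq.~(\ref{master}). The integral is finite, since $S\sim1/t$ and $G\sim1/t^2$ at large $t$, while a massless Higgs doublet gives at worst $G\sim1/t$ at small $t$.

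\bigskip
Now neglect $Y^{(2)}$. Let $Y_\beta$ be the columns of $Y$, and put
\begin{equation}
\epsilon=v_RY_1\ ,\qquad \xi_a=\epsilon^\dagger Y_a=v_R(Y^\dagger Y)_{1a}\ .
\end{equation}
Only the $H_{u1}$ rows of $S$ and $G$ are needed. The first obeys $(SY_a)_1=\sigma\xi_a$, with $\sigma=[(t+\cM^\dagger\cM)^{-1}]_{11}$. Therefore
\begin{equation}\label{rank2}
m_R=\xi\eta^T+\eta\,\xi^T,\quad
\eta_a=\int_0^\infty\!\frac{t\,dt}{8\pi^2}\,\sigma\,(GY_a)_1\ .
\end{equation}
From $|\det m_R|$ and ${\rm Tr}\,m_R^\dagger m_R$, the two masses are
\begin{equation}
m_\pm=|\xi||\eta|\pm|\xi^\dagger\eta|\ .
\end{equation}

The vector $\xi$ measures the misalignment of the VEV. Its squared length is $v_R^2$ times the variance of $Y^\dagger Y$ in the direction of $\widetilde N_1^c$. If $p_e+p_\mu+p_\tau=1$ are the weights of this direction along the eigenvectors of $Y^\dagger Y$, then
\begin{equation}\label{xi}
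|\xi|^2=v_R^2\sum_{i<j}p_ip_j(y_i^2-y_j^2)^2
\simeq\frac{v_R^2y_\tau^4}{4}\sin^22\chi\ ,
\end{equation}
where $p_\tau=\sin^2\chi$ and the last form neglects $y_e$ and $y_\mu$. Thus $\xi=0$ exactly when the VEV has a definite flavor.

\subsection{The Role of Lepton Flavor}

We call the soft terms minimal if $T=AY$ and the left-handed sleptons have a common squared mass $m_{\tilde L}^2$, D-term included. The doublet mass matrices are then invariant under the $U(2)$ that rotates the lepton doublets orthogonal to $\epsilon$. This forces $(GY_a)_1=\gamma(t)\,\xi_a$ for some function $\gamma$, and so
\begin{equation}\label{rank1}
(m_R)_{ab}=\frac{I}{4\pi^2}\,\xi_a\xi_b\ ,\qquad
I=\int_0^\infty t\,dt\,\sigma\gamma\ .
\end{equation}
Provided $I\ne0$, there are only two possibilities. {\it If the VEV has no definite flavor, one sterile neutrino gets the mass $m_N=|I||\xi|^2/4\pi^2$ at one loop. If it has a definite flavor, $m_R$ vanishes to all orders.}

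The first statement is Eq.~(\ref{rank1}). For the second, $\xi=0$ means that $Y_2$ and $Y_3$ are orthogonal to $Y_1$. A rotation of the $L_\alpha$ then makes $Y$ block diagonal without changing their soft masses. The transformation $L_a^c\to e^{i\omega}L^c_a$, $L_a\to e^{-i\omega}L_a$ becomes an unbroken symmetry, and it forbids $N_a^cN_b^c$. In particular the three-loop diagram of GSZ vanishes in this case. It can be the leading term only if the lower orders are tuned away.

Each insertion of $Y^{(2)}$ changes this charge by at most one unit. With an aligned VEV, therefore, $m_R=O(|Y^{(2)}|^2y_\tau^2)\MS$. This is about $10^{-2}$\,eV before loop factors, for $|Y^{(2)}|=10^{-6}$, $y_\tau=0.03$ and $\MS=10$\,TeV. The prediction of two sub-eV states does hold in that case. If instead the RH slepton masses mix two flavors and the VEV lies in their plane, the third flavor number still protects one sterile state.

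\bigskip
It remains to compute $I$. The simplest way to keep $\langle H_{u1}\rangle=0$ is to let the Higgs mass terms respect a phase symmetry $X$, under which $L,\Phi_1,\Phi_2$ have charges $1,-1,1$. Only $\mu\equiv\mu_{12}$ and the corresponding $B\mu$ then connect the two bidoublets. The pair $(H_{u2},H_{d1})$ breaks the electroweak symmetry as in the MSSM, with $|B\mu|=\frac12m_A^2\sin2\beta$.

The loop contains $H_{u1}$, $H_{d2}$ and the lepton doublet along $\epsilon$. Their massive fermion has $m_{\tilde H}^2=|\mu|^2+|\epsilon|^2$, so $\sigma=1/(t+m_{\tilde H}^2)$. In the basis $(\widetilde L^*,H_{d2}^*,H_{u1})$ the scalar mass matrix is
\begin{equation}\label{three}
\begin{pmatrix}
m_{\tilde L}^2+|\epsilon|^2&|\epsilon|\mu^*&A|\epsilon|\\
|\epsilon|\mu&m_{d2}^2&B\mu\\
A^*|\epsilon|&B^*\mu^*&m_{u1}^2+|\epsilon|^2
\end{pmatrix},
\end{equation}
where $m_{d2}^2$ and $m_{u1}^2$ include $|\mu|^2$ and the D-terms. Call its eigenvalues $x_1,x_2,x_3$. Cramer's rule for the $(3,1)$ element of the propagator gives $\gamma$, and we obtain
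\begin{equation}\label{closed}
I=\int_0^\infty\! t\,dt\;
\frac{A^*(t+m_{d2}^2)-B^*|\mu|^2}
{(t+m_{\tilde H}^2)\prod_{k=1}^3(t+x_k)}\ .
\end{equation}
This is exact in $\epsilon$ and in the soft terms. The $A$ and $B$ terms each multiply a positive integral, and electroweak breaking requires $B\mu\neq0$. Hence $I$ can vanish only if $A$ has the phase of $B$ and a tuned magnitude. The same formula holds in the $U(1)'$ model with minimal soft terms, which shows that Eq.~(\ref{rule}) is saturated at one loop.

As a check, drop the scalar soft masses and D-terms and work to first order in $A$ and $B$. Then $x_k=(0,m_{\tilde H}^2,m_{\tilde H}^2)$ and
\begin{equation}\label{check}
(m_R)_{ab}=\frac{\xi_a\xi_b}{8\pi^2}
\left[\frac{A^*}{m_{\tilde H}^2}+\frac{(A-B)^*|\mu|^2}{m_{\tilde H}^4}\right].
\end{equation}
In this limit the mass also follows from the one-loop K\"ahler potential \cite{Grisaru,Brignole}. Four chiral fields of squared mass $\rho=|\mu|^2+|YN^c|^2$ contribute $-\rho\,[\ln(\rho/\Lambda^2)-1]/8\pi^2$. After the replacements $Y\to Y(1-A\theta^2)$ and $\mu\to\mu(1-B\theta^2)$, its $\bar\theta^2$ component is
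\begin{equation}
\frac{A^*|YN^c|^2+B^*|\mu|^2}{8\pi^2}\,\ln\frac{\rho}{\Lambda^2}\ .
\end{equation}
Differentiating with respect to $N_a^c$ and $N_b^c$, with $\partial_a\rho=\xi_a$, gives Eq.~(\ref{check}) again.

\subsection{Size of the Effect}

For $A=0$, Eq.~(\ref{closed}) implies a {\it lower} bound,
\begin{equation}\label{lower}
m_N\ge\frac{|\xi|^2\,|\mu|\,m_A^2\sin2\beta}{48\pi^2\,\bar m^4}\ ,
\end{equation}
where $4\bar m^2=|\mu|^2+m_{\tilde L}^2+m_A^2+3|\epsilon|^2$. To see this, note that the D-terms cancel in $m_{u1}^2+m_{d2}^2=m_{u2}^2+m_{d1}^2=m_A^2$. The trace of Eq.~(\ref{three}) then shows that $\bar m^2$ is the mean of $m_{\tilde H}^2,x_1,x_2,x_3$. The denominator in Eq.~(\ref{closed}) is at most $(t+\bar m^2)^4$, and $\int_0^\infty t\,dt/(t+\bar m^2)^4=1/(6\bar m^4)$.

For an example, take $M_{W_R}$ as the unit of mass and choose
\begin{equation}
\begin{gathered}
\mu=m_{\tilde L}=1\ ,\quad B=\tfrac34\ ,\quad A=0\ ,\\
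m_{u2}^2=\tfrac14\ ,\quad m_{d1}^2=\tfrac94\ .
\end{gathered}
\end{equation}
This gives a light Higgs doublet with $\tan\beta=3$. The D-term splitting fixes $m_{u1}^2=m_{d2}^2=\frac54$. Neglecting $|\epsilon|^2$, we have $x_k=(1,\frac12,2)$ and
\begin{equation}
|I|=\frac34\int_0^\infty\!\!\frac{t\,dt}{(t+1)^2(t+\frac12)(t+2)}=\frac32-2\ln2\ .
\end{equation}
With $g_R=0.65$ the mass is
\begin{equation}\label{number}
m_N\simeq28\,{\rm keV}\,\sin^22\chi
\left(\frac{y_\tau}{0.03}\right)^{4}\frac{M_{W_R}}{10\,{\rm TeV}}\ .
\end{equation}
Here $y_\tau$ is the Lagrangian coupling. It equals $m_\tau/\langle H_{d1}\rangle\simeq0.03$ up to the mixing of $e^c_1$ with the $SU(2)_R$ gaugino \cite{Okada}.

At maximal misalignment, Eq.~(\ref{number}) is $2\times10^4$ times the three-loop estimate (\ref{old}), taken with the same couplings and $m_{1/2}=M_{W_R}$. For the reference values, a sub-eV mass requires $|\sin2\chi|<6\times10^{-3}$. Raising all the heavy scales together only increases $m_N$.

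One may ask whether light active neutrinos force the alignment anyway. In the lepton and Higgs sectors they do not. The charge $\frac12[X-2T_{3R}-(B-L)]$ is unbroken, and it equals one for $\nu$ and zero for $N^c$. It forbids $m_L$ and $m_D$ and allows $m_R$. The quarks violate this charge, because they couple to both bidoublets. The Dirac masses must then be kept small by hand, as in Ref.~\cite{GSZ}. The induced $m_L$ falls as $1/\MS$ at fixed couplings, while $m_N$ grows as $\MS$.

For a rough estimate, the mixing of $L$ with $H_{d2}$ gives an R-parity violating coupling $\lambda'\sim y_t|\epsilon/\mu|$. The usual bottom loop \cite{HallSuzuki} then gives $m_L\sim3\lambda'^2m_b^2\mu\tan\beta/(8\pi^2m_{\tilde b}^2)$. In our example with $m_{\tilde b}=M_{W_R}$, and without cancellations, $m_L\lesssim0.05$\,eV allows $m_N$ of tens of eV at $M_{W_R}=10$\,TeV and of a few keV at $100$\,TeV. We have not attempted a fit to neutrino and flavor data.

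\subsection{Comparison with Other Models}

The mechanism behind Eq.~(\ref{master}) is akin to the one that gives mass to the axino and to other quasi-Goldstone fermions \cite{Moxhay,Chun}. Here the spontaneously broken symmetry is the approximate $U(3)$ of the three $L^c$. The loop fields and their Yukawa couplings are those already needed for the charged fermion masses.

In the non-supersymmetric LR model without triplets of Ref.~\cite{Babu}, the RH neutrino masses arise mainly at two loops, through an added charged singlet. In the present case the left-handed sleptons close the loop, and no new field is needed. In the supersymmetric model with triplets all three RH neutrinos are heavy at tree level. A sneutrino VEV along the electron flavor was assumed there to control the active masses \cite{Ji}. In the minimal model the same alignment also decides whether both sterile states are light.

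\section{Summary}

We have determined how far the two sterile neutrinos of minimal gauged R-parity are protected. In the renormalizable $U(1)'$ model their Majorana masses are negligible to all orders. Their physical masses obey the optimal bounds (\ref{bounds}), which exclude a mostly sterile state above the active ones. New physics changes this through a single operator of dimension six, and an eV mass then corresponds to $M\sim10^8$--$10^{10}$\,GeV for soft terms of $1$--$10$\,TeV.

In the LR model the prediction of two sub-eV states is conditional. The sterile masses arise at one loop and are given by Eq.~(\ref{master}). For minimal soft terms, and barring one tuned cancellation, they are absent precisely when the sneutrino VEV has a definite lepton flavor. Otherwise one state can reach the keV range with no additional field or scale.

We have not revisited the cosmology. The light states are constrained as dark radiation \cite{FS2}. A long-lived keV state that was once in equilibrium would be overabundant, and would need the kind of entropy dilution studied in Refs.~\cite{Bezrukov,Nemevsek}. Whether it can be the dark matter of this model remains open.

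\begin{thebibliography}{99}
\bibitem{Hayashi} M.~J.~Hayashi and A.~Murayama, Phys.\ Lett.\ B {\bf 153}, 251 (1985).
\bibitem{Mohapatra} R.~N.~Mohapatra, Phys.\ Rev.\ Lett.\ {\bf 56}, 561 (1986).
\bibitem{BFS1} V.~Barger, P.~Fileviez P\'erez and S.~Spinner, Phys.\ Rev.\ Lett.\ {\bf 102}, 181802 (2009), arXiv:0812.3661.
\bibitem{FS} P.~Fileviez P\'erez and S.~Spinner, Phys.\ Lett.\ B {\bf 673}, 251 (2009), arXiv:0811.3424.
\bibitem{Okada} N.~Okada and N.~Papapietro, arXiv:1602.00637.
\bibitem{GSZ} D.~K.~Ghosh, G.~Senjanovi\'c and Y.~Zhang, Phys.\ Lett.\ B {\bf 698}, 420 (2011), arXiv:1010.3968.
\bibitem{BFS2} V.~Barger, P.~Fileviez P\'erez and S.~Spinner, Phys.\ Lett.\ B {\bf 696}, 509 (2011), arXiv:1010.4023.
\bibitem{FS2} P.~Fileviez P\'erez and S.~Spinner, arXiv:1308.0524.
\bibitem{Ovrut} B.~A.~Ovrut, A.~Purves and S.~Spinner, arXiv:1503.01473.
\bibitem{Yan} Y.-L.~Yan, T.-F.~Feng, J.-L.~Yang, H.-B.~Zhang, S.-M.~Zhao and R.-F.~Zhu, arXiv:1803.04599.
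\bibitem{Xing} Z.-z.~Xing, Phys.\ Lett.\ B {\bf 660}, 515 (2008), arXiv:0709.2220.
\bibitem{DvaliNir} G.~Dvali and Y.~Nir, arXiv:hep-ph/9810257.
\bibitem{AH} N.~Arkani-Hamed, L.~J.~Hall, H.~Murayama, D.~Smith and N.~Weiner, arXiv:hep-ph/0006312.
\bibitem{Hisano} J.~Hisano, D.~Kobayashi, Y.~Muramatsu and N.~Nagata, arXiv:1302.2194.
\bibitem{Brignole} A.~Brignole, arXiv:hep-th/0001121.
\bibitem{AGLR} N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi, Phys.\ Rev.\ D {\bf 58}, 115005 (1998), arXiv:hep-ph/9803290.
\bibitem{Grisaru} M.~T.~Grisaru, M.~Ro\v{c}ek and R.~von Unge, arXiv:hep-th/9605149.
\bibitem{HallSuzuki} L.~J.~Hall and M.~Suzuki, Nucl.\ Phys.\ B {\bf 231}, 419 (1984).
\bibitem{Moxhay} P.~Moxhay and K.~Yamamoto, Phys.\ Lett.\ B {\bf 151}, 363 (1985).
\bibitem{Chun} E.~J.~Chun, A.~S.~Joshipura and A.~Yu.~Smirnov, arXiv:hep-ph/9507371.
\bibitem{Babu} K.~S.~Babu and A.~Thapa, arXiv:2012.13420.
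\bibitem{Ji} X.~Ji, R.~N.~Mohapatra, S.~Nussinov and Y.~Zhang, arXiv:0808.1904.
\bibitem{Bezrukov} F.~Bezrukov, H.~Hettmansperger and M.~Lindner, arXiv:0912.4415.
\bibitem{Nemevsek} M.~Nemev\v{s}ek, G.~Senjanovi\'c and Y.~Zhang, arXiv:1205.0844.
\end{thebibliography}
\end{document}
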